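\documentclass[aps,amsmath,amssymb,nofootinbib,twocolumn]{revtex4}
\usepackage{bm}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\title{Existence, uniqueness, and number of non-Markovian optomechanical exceptional points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a linearized optomechanical system with a general mechanical memory kernel has an exceptional point, how many it has, and where they lie, without expanding in the strength of the bath. If the cavity decays faster than the memory and dominates the mechanical damping, we prove that the resonances narrower than the cavity coalesce at exactly one value of the detuning and coupling. This exceptional point is of second order, and its coupling obeys an exact min-max principle. The principle yields two-sided bounds in terms of the measured mechanical resonance, which extend to power-law baths with the counter-rotating terms retained. For baths with longer memory, we derive an exact sum rule for the number and orders of the exceptional points. We finally show that no bath with a finite pseudomode embedding can remove all exceptional points, except possibly at finitely many values of the cavity linewidth.
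\end{abstract}

\maketitle

\section{Introduction}
Exceptional points are degeneracies of non-Hermitian problems at which eigenvectors merge along with their eigenvalues \cite{Kato_1966,Heiss_2012}. In an open system with memory, they appear as multiple poles of the response \cite{Longhi_2026}, and are usually found by replacing the bath with a few pseudomodes \cite{Garraway_1997,Lin_2025}. This approach has shown that Lorentzian reservoirs can create new exceptional points and raise their order \cite{Lin_2025,Shen_2025}, and has given limits on that order in particular models \cite{Holst_2026}.

\vspace{2mm}

Cavity optomechanics is well suited to these questions, because the frequency and power of one laser supply the two parameters needed to reach a degeneracy \cite{Aspelmeyer_2014,Xu_2016}, and because non-Ohmic mechanical damping has been observed \cite{Groeblacher_2015}. Ghosh and Bhattacharya \cite{Ghosh_2026} found that a super-Ohmic bath with one pseudomode displaces the red-sideband exceptional point. They confirmed its survival numerically for one parameter set, and gave the leading-order shift for a weak and slowly-varying self-energy. Sambhare and Sarma \cite{Sambhare_2026} then treated one resonant Lorentzian bath and found additional second-order points, as well as a third-order point, on the red sideband. Both works use the rotating-wave approximation, and their exact conditions rest on a cubic characteristic polynomial. They leave open whether a general bath admits an exceptional point at real detuning and coupling, whether that point is unique, and how far it can move.

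\vspace{2mm}

In this paper, we shall answer these questions nonperturbatively. We will show that the exceptional points are the saddle points of a real function built from the mechanical susceptibility and the cavity linewidth alone. Under one inequality on a sufficiently fast-decaying kernel, this function has exactly one saddle, whose height is the squared coupling at the exceptional point. Trial curves then bound the coupling from above and below. The argument needs no pseudomode embedding, and its local form applies to baths with branch cuts and to the model with counter-rotating terms. When the bath has resonances narrower than the cavity, uniqueness is replaced by an exact count.

\vspace{2mm}

Several of the tools have precedents. Multiple roots occur at stationary values of the gain in root-locus theory \cite{Evans_1950}. The defective matrix nearest to a given matrix is found where two components of its pseudospectrum first touch \cite{Alam_2005}, at a saddle of mountain-pass type \cite{Alam_2011,Lewis_2011}, and we borrow this picture of merging level sets. In that problem all complex perturbations are allowed, whereas here only two real parameters vary, the eigenvalue problem is nonlinear, and the saddle can be proved unique. We also use the familiar fact that eigenvalues can be permuted along a closed loop only if it encloses a degeneracy \cite{Kato_1966,Patil_2022}.

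\vspace{2mm}

The remaining sections proceed as follows. Sec. (\ref{model_sec}) brings the models with and without counter-rotating terms to a common form, and Sec. (\ref{pass_sec}) states the min-max principle. Uniqueness and bounds follow in Sec. (\ref{loc_sec}). Baths with long memory are taken up in Sec. (\ref{long_sec}), and we conclude in Sec. (\ref{conc_sec}). The proofs are given in Appendices (\ref{appA})-(\ref{appF}).

\section{Theoretical model}\label{model_sec}
Let us begin with the model of Ref. \cite{Ghosh_2026}, leaving the memory kernel $K(t)$ unspecified. In the rotating-wave approximation, the mean optical and mechanical amplitudes obey
\begin{eqnarray}
\dot a &=& \left(i\Delta-\frac{\kappa}{2}\right)a-iGb, \\
\dot b &=& -i\omega_m b-\int_0^t K(t-\tau)b(\tau)d\tau-iGa.
\end{eqnarray}
Here $\kappa$ is the cavity linewidth and $\omega_m$ is the bare mechanical frequency. The control parameters are the real detuning $\Delta$ and the coupling $G>0$. The input noises are additive and do not affect the resonances. We denote by $\hat K(\lambda)$ the Laplace transform of the kernel, continued analytically from $\re\lambda>0$, with a term $\gamma\delta(t)$ contributing $\gamma/2$. The self-energy of Ref. \cite{Ghosh_2026} is $\Sigma=\gamma/2-\hat K$. A nonnegative bath spectrum makes the bath passive, i.e.,
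\begin{equation}\label{passive}
\re\hat K(\lambda)\geq0 \quad {\rm for} \quad \re\lambda>0.
\end{equation}
Let us introduce the variables
\begin{equation}\label{RWA_var}
y=\lambda+\frac{\kappa}{2}, \quad\quad \delta=\Delta, \quad\quad g=G^2,
\end{equation}
and regard the mechanical susceptibility
\begin{equation}
\chi=\frac{1}{F}, \quad\quad F=\lambda+i\omega_m+\hat K(\lambda),
\end{equation}
as a function of $y$. Eliminating $b$ gives the cavity response $1/[\phi_g(y)-i\delta]$, so the resonances are the solutions of
\begin{equation}\label{char}
\phi_g(y)\equiv y+g\chi(y)=i\delta.
\end{equation}
Those with $\re y>0$ are narrower than the bare cavity.

\vspace{2mm}

By an exceptional point of order $k\geq2$, we shall mean a root of Eq. (\ref{char}) of multiplicity $k$ at real $\delta$ and $g>0$. Whenever a pseudomode embedding with drift matrix $M$ exists, the cavity response is an element of $(\lambda-M)^{-1}$. A pole of order $k$ then forces a Jordan block of size at least $k$, so defectiveness needs no separate check. The same pole appears in the reflection amplitude $r=1-\kappa/(\phi_g-i\Delta)$ of a one-sided cavity.

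\vspace{2mm}

Eq. (\ref{char}) does not depend on the rotating-wave approximation. For the full interaction $G(a+a^\dagger)(b+b^\dagger)$ and a Brownian oscillator with inverse response $\lambda^2+\omega_m^2+\Pi(\lambda)$, it holds exactly with (see Appendix (\ref{appA}))
\begin{eqnarray}
y=\frac{i(\lambda+\kappa/2)^2}{2\omega_m}, &\quad&
F=\frac{i[\lambda^2+\omega_m^2+\Pi(\lambda)]}{2\omega_m}, \nonumber\\
\delta=-\frac{\Delta^2}{2\omega_m}, &\quad& g=-\frac{G^2\Delta}{\omega_m}. \label{full_var}
\end{eqnarray}
Red-detuned drives correspond one-to-one to pairs with $\delta<0$ and $g>0$. In both models, primes on $F$, $\chi$, and $\phi_g$ denote derivatives with respect to $y$.

\section{Mountain-pass formulation}\label{pass_sec}
The imaginary part of Eq. (\ref{char}) merely fixes $\delta$. The real part reads $\Phi_g(y)=0$, where
\begin{equation}
\Phi_g(y)=\re y+g\,\re\chi(y)
\end{equation}
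is harmonic away from the poles of $\chi$. By the Cauchy-Riemann equations, an exceptional point is a point where both $\Phi_g$ and its gradient vanish. For $\re y\geq0$, let us define the height
\begin{equation}\label{height}
h(y)=\frac{\re y}{-\re\chi(y)} \quad {\rm if} \quad \re\chi(y)<0,
\end{equation}
and $h=+\infty$ otherwise. This is the value of $g$ needed to place a resonance at $y$, and $\Phi_g<0$ is equivalent to $h<g$. The exceptional points with $\re y>0$ are the stationary points of $h$. There is one valley along the line $\re y=0$, which the bare cavity traces as the laser is tuned, and another at the mechanical pole. The following result identifies the exceptional point with the pass between them.

\vspace{2mm}

\noindent\textbf{Result 1.} Let $Q$ be a rectangle $0\leq\re y\leq X$, $Y_1\leq\im y\leq Y_2$, and let $g_0>0$. Suppose that

(i) $F$ is analytic in a neighborhood of $Q$, and its only zero in $Q$ is a simple interior zero $y_m$;

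(ii) $\re F<0$ on the left edge and $\re F\geq0$ on the right edge;

(iii) $g_0|\chi'|\leq1$ on the two horizontal edges.

\noindent Define the positive number
\begin{equation}\label{minmax}
g_*=\inf_{\mathcal P}\ \sup_{y\in\mathcal P,\ y\neq y_m}h(y),
\end{equation}
where $\mathcal P$ runs over the paths in $Q$ from $y_m$ to the left edge. If $g_*<g_0$, there is exactly one exceptional point with $y\in Q$ and $0<g<g_0$. It has order two, and $g_{\rm EP}=g_*$. If $g_*\geq g_0$, there is none.

\vspace{2mm}

The proof is in Appendix (\ref{appB}). The largest height on any trial path is an upper bound on $g_{\rm EP}$, while the smallest height on any curve separating $y_m$ from the left edge is a lower bound. For Markovian damping in the rotating-wave model, $\chi=1/(y-y_m)$ with $\re y_m=(\kappa-\gamma)/2$. The horizontal path and its perpendicular bisector then give the same value, which is the known $G_{\rm EP}=(\kappa-\gamma)/4$.

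\section{Location of the exceptional point}\label{loc_sec}

\subsection{Existence and uniqueness at all couplings}
In the rotating-wave model, the rectangle can be enlarged until the restriction on $g$ disappears (see Appendix (\ref{appC})).

\vspace{2mm}

\noindent\textbf{Result 2.} Let $\hat K$ be passive, and analytic and bounded in $\re\lambda>-\sigma$ for some $\sigma>\kappa/2$. Suppose that
\begin{equation}\label{dominance}
\re\hat K\left(-\frac{\kappa}{2}-i\omega\right)<\frac{\kappa}{2}
\quad {\rm for~all~real}~\omega.
\end{equation}
Then, over all real $\Delta$ and all $G>0$, there is exactly one exceptional point with $\re\lambda\geq-\kappa/2$. It has order two, and $G_{\rm EP}^2$ is given by Eq. (\ref{minmax}) with paths in this half-plane.

\vspace{2mm}

Nothing here requires the self-energy to vary slowly or to be rational. In the time domain, it suffices that a passive kernel have $|K(t)|e^{\sigma t}$ integrable and satisfy
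\begin{equation}
\int_0^\infty|K(t)|e^{\kappa t/2}dt<\frac{\kappa}{2}.
\end{equation}
For a Markovian bath this is $\gamma<\kappa$. The strict inequality cannot be relaxed, since at $\gamma=\kappa$ there is no exceptional point with $G>0$.

\vspace{2mm}

The super-Ohmic bath of Ref. \cite{Ghosh_2026} has
\begin{equation}\label{GB_bath}
\hat K(\lambda)=\frac{\gamma}{2}-\frac{\gamma\Omega_c}{2(\lambda+\Omega_c)},
\end{equation}
whose real part is below $\gamma/2$ for $\re\lambda>-\Omega_c$. The exceptional point found there for one parameter set therefore exists throughout $\gamma\leq\kappa<2\Omega_c$, for every $\omega_m$, and is the only one with $\re\lambda\geq-\kappa/2$. In particular, no third-order point occurs in this range, in line with the finding of Ref. \cite{Sambhare_2026} for the parameters examined there.

\subsection{Two-sided bounds}
Let us now bound the coordinates of the exceptional point. The following statement applies to both Eq. (\ref{RWA_var}) and Eq. (\ref{full_var}), and needs information only near the mechanical pole (see Appendix (\ref{appD})).

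\vspace{2mm}

\noindent\textbf{Result 3.} Let $F(y_m)=0$ with $d=\re y_m>0$, and let $Q$ be the square $|\re(y-y_m)|\leq d$, $|\im(y-y_m)|\leq d$. Suppose that $F$ is analytic near $Q$ and that
\begin{equation}\label{eps}
|F'(y)-1|\leq\epsilon<\frac13 \quad {\rm on}~Q.
\end{equation}
Then $Q$ contains exactly one exceptional point with $g<d^2(1-\epsilon)^2/(1+\epsilon)$. It has order two and, with $\theta=\arcsin\epsilon$, it satisfies
\begin{eqnarray}
&&(1-\epsilon)\frac{d^2}{4}\leq g_{\rm EP}\leq(1+\epsilon)\frac{d^2}{4}, \label{g_bound}\\
&&|\delta_{\rm EP}-\im y_m|\leq d\tan\left(\frac{\theta}{2}+\epsilon\tan\theta\right). \label{delta_bound}
\end{eqnarray}
Moreover, with $A_*=-2F(y_m-d/2)/d$ and $L=\max_Q|F''|$,
\begin{equation}\label{refined}
y_m-i\delta_{\rm EP}=2\sqrt{\frac{g_{\rm EP}}{A_*}}\left[1+\mathcal O(\epsilon Ld)\right],
\end{equation}
where the implied constant is independent of the bath.

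\vspace{2mm}

Eq. (\ref{g_bound}) is optimal under Eq. (\ref{eps}), as $F=(1\pm\epsilon)(y-y_m)$ shows. In the rotating-wave model, let us write the mechanical pole at $G=0$ as $\lambda_m=-\tilde\gamma/2-i\tilde\omega_m$, where $\tilde\gamma$ and $\tilde\omega_m$ are the linewidth and frequency seen in a ringdown. Then $d=(\kappa-\tilde\gamma)/2$, we may take $\epsilon=\max_Q|\Sigma'|$, and
\begin{equation}\label{G_bound}
\sqrt{1-\epsilon}\leq\frac{4G_{\rm EP}}{\kappa-\tilde\gamma}\leq\sqrt{1+\epsilon}.
\end{equation}
The bound on $|\Delta_{\rm EP}+\tilde\omega_m|$ approaches $\epsilon(\kappa-\tilde\gamma)/4$ for small $\epsilon$. Thus, once the measured pole is used for calibration, the remaining displacement is limited by the slope of the self-energy, however large the self-energy itself may be.

\vspace{2mm}

As a check, let us take Eq. (\ref{GB_bath}) with the parameters of Ref. \cite{Ghosh_2026}, namely, $\omega_m=\Omega_c=1000$, $\kappa=200$, and $\gamma=5$ in units of $2\pi\times1~{\rm kHz}$. The quadratic equation $F=0$ gives $\lambda_m\approx-1.248434-998.748438\,i$. On $Q$ one has $|\lambda+\Omega_c|^2>1.619\times10^6$, so that $\epsilon<1.55\times10^{-3}$ and
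\begin{equation}
49.337<G_{\rm EP}<49.415, \quad |\Delta_{\rm EP}+998.7484|<0.077.
\end{equation}
With $A_*\approx1-3.254\times10^{-5}+1.2841\times10^{-3}\,i$, Eq. (\ref{refined}) gives
\begin{equation}
G_{\rm EP}\approx49.37501, \quad\quad \Delta_{\rm EP}\approx-998.68503.
\end{equation}
All digits shown agree with the values $49.3750108\ldots$ and $-998.6850325\ldots$ obtained numerically in Ref. \cite{Ghosh_2026}. Of the shifts reported there, $625~{\rm Hz}$ in coupling and $1315~{\rm Hz}$ in detuning, only about $0.8~{\rm Hz}$ and $63~{\rm Hz}$ in magnitude survive calibration to the measured pole. The leading-order cancellation of the coupling shift for this bath was noted in Ref. \cite{Sambhare_2026}.

\subsection{Counter-rotating terms and power-law baths}
For the full interaction, Eq. (\ref{full_var}) gives
\begin{equation}\label{eps_full}
F'(y)-1=\frac{d\Pi/d\lambda-\kappa}{2\lambda+\kappa}.
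\end{equation}
Eq. (\ref{eps}) is therefore a quantitative resolved-sideband condition. Appendix (\ref{appA}) verifies it for $\kappa\leq0.4\,\omega_m$ and sufficiently weak damping, for any bath whose $\Pi$ continues analytically to a neighborhood of the square. An explicit example is the spectral density $J(\omega)=\gamma\omega_m(\omega/\omega_m)^s$ with $0<s<2$, for which
\begin{equation}\label{power}
\Pi(\lambda)=\frac{\gamma\omega_m}{\sin(\pi s/2)}\left(\frac{\lambda}{\omega_m}\right)^s.
\end{equation}
For $s\neq1$ this has a branch point and no finite pseudomode embedding. If $\kappa=0.2\,\omega_m$, $\gamma\leq0.01\,\omega_m$, and $1/2\leq s\leq3/2$, the same appendix shows that $\epsilon<0.14$. In all these cases $\im y_m<-d$, so Eq. (\ref{delta_bound}) gives $\delta_{\rm EP}<0$. The exceptional point is thus reached by the red-detuned drive
\begin{equation}
\Delta_{\rm EP}=-\sqrt{-2\omega_m\delta_{\rm EP}}, \quad\quad
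G_{\rm EP}^2=\frac{\omega_mg_*}{|\Delta_{\rm EP}|}.
\end{equation}

\section{Baths with long memory}\label{long_sec}

\subsection{Sum rule}
Let us return to the rotating-wave model and allow the memory to outlast the cavity field, so that $\hat K$ has poles with $\re\lambda>-\kappa/2$. There may now be several exceptional points, and their number is fixed by the undriven oscillator (see Appendix (\ref{appE})).

\vspace{2mm}

\noindent\textbf{Result 4.} Let $\hat K$ be meromorphic in $\re\lambda>-\sigma$ for some $\sigma>\kappa/2$, and tend to a constant as $|\lambda|\to\infty$ there. Suppose that it has no pole on $\re\lambda=-\kappa/2$ and satisfies Eq. (\ref{dominance}). In the half-plane $\re\lambda>-\kappa/2$, let $\chi$ have $n$ poles, all simple, and let $m$ be the number of zeros of $\chi'$, counted with multiplicity, at which $\re\chi\geq0$. Then, over all real $\Delta$ and all $G>0$, the exceptional points in this half-plane are finite in number, and their orders $k_j$ satisfy
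\begin{equation}\label{sumrule}
\sum_j(k_j-1)=2n-1-m\geq1, \quad\quad k_j\leq n+1.
\end{equation}
Here $n-1$ equals the number of poles of $\hat K$ in the half-plane, counted with multiplicity.

\vspace{2mm}

Every exceptional point contributes with the same sign. Hence, while the hypotheses hold and $n$ and $m$ stay fixed, changing the bath can merge exceptional points into one of higher order but cannot annihilate them.

\subsection{Lorentzian baths}
The bath of Ref. \cite{Sambhare_2026} has $F=z+\alpha^2/(z+\Lambda)$, where $z=\lambda+i\omega_m$ and $\alpha^2=\Gamma\Lambda/2$. For $\Lambda<\kappa/2$ and $\Lambda\neq2\Gamma$, Result 4 applies with $n=2$. The zeros of $\chi'$ are $z=-\Lambda\pm\alpha$, at which $F=-\Lambda\pm2\alpha$. Therefore
\begin{equation}
\sum_j(k_j-1)=
\begin{cases}
3, & \Lambda>2\Gamma,\\
2, & \Lambda<2\Gamma.
\end{cases}
\end{equation}
This counts the exceptional points in the whole control plane, including those away from $\Delta=-\omega_m$. The third-order point found in Ref. \cite{Sambhare_2026}, at $\Lambda\approx\kappa/8$ for $\Gamma=\kappa/40$, is thus accompanied by exactly one second-order point.

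\vspace{2mm}

A family with arbitrarily many pseudomodes is
\begin{equation}\label{comb}
\hat K(\lambda)=\frac{\gamma}{2}+\sum_{l=1}^{n-1}\frac{\alpha_l^2}{\lambda+\gamma/2+i\nu_l},
\quad 0<\gamma<\kappa,
\end{equation}
which describes Lorentzian lines of equal width on a flat background. For all distinct real $\nu_l$ and all $\alpha_l>0$, one has $m=n-1$, so that $\sum_j(k_j-1)=n$. For every $n$, the lines can also be chosen to produce a single point of the maximal order $n+1$, at
\begin{equation}\label{maxorder}
\Delta=-\omega_m, \quad G^2=\frac{(\kappa-\gamma)^2}{12}\left[1-\frac{1}{(n+1)^2}\right].
\end{equation}
Both statements are proved in Appendix (\ref{appE}). Exceptional points of arbitrary order with one loss channel are known \cite{Wiersig_2026}, and we use that structure only to show that a passive mechanical bath attains the bound on $k_j$.

\subsection{Persistence at arbitrary bath strength}
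Finally, existence does not require Eq. (\ref{dominance}) if the bath has a finite pseudomode embedding (see Appendix (\ref{appF})).

\vspace{2mm}

\noindent\textbf{Result 5.} Let $\hat K$ be rational and bounded at infinity, and let $\chi$ have no pole on $\re\lambda=-\kappa/2$. Then the rotating-wave model has an exceptional point at some real $\Delta$ and some $G>0$.

\vspace{2mm}

The number, widths, and strengths of the pseudomodes are arbitrary. Only the finitely many values of $\kappa$ that equal a linewidth of the undriven oscillator are excluded, and the Markovian case $\kappa=\gamma$ shows that this exclusion is needed.

\section{Conclusions}\label{conc_sec}
In this work, we characterized the non-Markovian optomechanical exceptional point as a mountain pass. This proves its existence and uniqueness for an infinite-dimensional class of memory kernels, and replaces leading-order estimates of its position by an exact formula and two-sided bounds. For baths with narrow resonances, we obtained the exact number of exceptional points weighted by their orders, together with an attainable bound on the order.

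\vspace{2mm}

The results have definite limits. The global uniqueness and counting statements use the rotating-wave model and concern resonances narrower than the cavity. With counter-rotating terms, uniqueness is established only in the stated window of frequencies and couplings. Results 2, 4, and 5 do not by themselves place an exceptional point in the range where the rotating-wave approximation is accurate, which must be checked separately, for instance with Result 3. A global count with counter-rotating terms remains open.

\appendix
\begin{widetext}

\section{Model with counter-rotating terms}\label{appA}
Let $q=b+b^\dagger$. With the usual counterterm, the mean values obey \cite{Aspelmeyer_2014,Weiss_2012}
\begin{equation}
\dot a=\left(i\Delta-\frac{\kappa}{2}\right)a-iGq, \quad\quad
\ddot q+\int_0^t\zeta(t-\tau)\dot q(\tau)d\tau+\omega_m^2q=-2\omega_mG(a+a^\dagger),
\end{equation}
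where the friction kernel $\zeta$ is related to the spectral density by
\begin{equation}
\Pi(\lambda)\equiv\lambda\hat\zeta(\lambda)=\frac{2}{\pi}\int_0^\infty d\omega\,\frac{J(\omega)}{\omega}\frac{\lambda^2}{\lambda^2+\omega^2}.
\end{equation}
Put $u=\lambda+\kappa/2$. The transformed cavity equation and its conjugate give $a+a^\dagger=2G\Delta q/(u^2+\Delta^2)$, so the resonances satisfy
\begin{equation}
(u^2+\Delta^2)\left[\lambda^2+\omega_m^2+\Pi(\lambda)\right]+4\omega_mG^2\Delta=0.
\end{equation}
Multiplying by $(i/2\omega_m)^2$ gives $(y-i\delta)F+g=0$ in the variables of Eq. (\ref{full_var}), which is Eq. (\ref{char}). For $\im y<0$, we invert by $u=-i\sqrt{2i\omega_my}$ with the principal root. This map is conformal and has $\im\lambda<0$, so it preserves multiplicities and avoids the cut of Eq. (\ref{power}).

\vspace{2mm}

Let us verify Eq. (\ref{eps}) in units with $\omega_m=1$. For $\Pi=0$, one has $y_m=\kappa/2-i(1-\kappa^2/4)/2$ and $d=\kappa/2$. On the square, $|u|^2=2|y|\geq1-\kappa-\kappa^2/4$. Eq. (\ref{eps_full}) then gives $|F'-1|<0.27$ for $\kappa\leq0.4$, and also $\im y_m<-d$. These strict inequalities persist for a sufficiently small multiple of any $\Pi$ that is analytic near the square.

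\vspace{2mm}

Now take Eq. (\ref{power}) with $\kappa=0.2$, $\gamma\leq0.01$, and $1/2\leq s\leq3/2$. On the circle $|\lambda+i|=0.01$, one has $|\lambda^2+1|\geq0.0199$ and $|\Pi|<0.015$. By Rouch\'e's theorem the circle contains one mechanical pole, for which $|y_m-(0.1-0.495i)|<0.011$. Hence $0.089<d<0.111$ and $\im y_m<-0.484$. On the square this implies $0.37<|y|<0.66$, $0.86<|u|<1.15$, and $0.76<|\lambda|<1.25$. Thus $|d\Pi/d\lambda|<0.025$ and $|F'-1|<0.225/1.72<0.14$.

\section{Proof of the min-max principle}\label{appB}
Throughout this appendix $0<g<g_0$. Let $\mathcal N_g$ and $\mathcal S_g$ be the subsets of $Q\setminus\{y_m\}$ on which $\Phi_g<0$ and $\Phi_g>0$, respectively. Both are relatively open in $Q$. Note that $\re\chi$ and $\re F$ have the same sign.

\vspace{2mm}

\noindent\textbf{Boundary and pole.} By (ii), the left edge lies in $\mathcal N_g$ and the right edge in $\mathcal S_g$. By (iii), $\partial\Phi_g/\partial(\re y)=\re(1+g\chi')>0$ on the horizontal edges, so $\Phi_g$ changes sign exactly once on each. Thus $\mathcal N_g$ and $\mathcal S_g$ each meet $\partial Q$ in a single arc, and no exceptional point lies on $\partial Q$. Near $y_m$, the function $1/\phi_g=F/(yF+g)$ is a conformal coordinate, in which $\mathcal N_g$ and $\mathcal S_g$ are the two halves of a disc. Exactly one component of each set therefore has $y_m$ in its closure.

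\vspace{2mm}

\noindent\textbf{Components.} Every component of either set meets $\partial Q$ or has $y_m$ in its closure. Otherwise $\Phi_g$ would be harmonic inside it and zero on its boundary, contradicting the maximum principle. Hence
\begin{equation}
\mathcal N_g=\mathcal M_g\cup\mathcal C_g,
\end{equation}
where $\mathcal M_g$ is the component attached to $y_m$ and $\mathcal C_g$ is the component containing the left edge. The two may coincide.

The set $\mathcal S_g$ is connected. To see this, take the component of $\{y\in Q:\re F>0\}$ attached to $y_m$. It lies in $\mathcal S_g$, and it meets $\partial Q$ by the maximum principle for $\re F$, which is harmonic on all of $Q$. It therefore joins the positive half-disc at $y_m$ to the positive boundary arc.

\vspace{2mm}

\noindent\textbf{Threshold.} If $\Phi_g(y)\leq0$, then $\re\chi(y)<0$, so $\Phi_{g'}(y)<0$ for every $g'>g$. In particular, $\mathcal M_g$ and $\mathcal C_g$ grow with $g$. We claim that
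\begin{equation}\label{threshold}
\mathcal M_g=\mathcal C_g \quad\Longleftrightarrow\quad g>g_*.
\end{equation}
If $g>g_*$, some path has $h<g$, and it connects the two components. Conversely, suppose that they coincide. Leave $y_m$ along a short segment on which $\chi$ is asymptotically real and negative, so that $h<g/2$ there. Continue to the left edge along a compact path in $\mathcal N_g$. The continuous function $h$ has a maximum below $g$ on that path, so $g_*<g$. Also $g_*>0$, because $h$ has a positive lower bound on a small circle around $y_m$.

\vspace{2mm}

\noindent\textbf{Uniqueness and order.} Let $y_0$ be an exceptional point of order $k$ at coupling $g$. In a suitable conformal coordinate $w$, one has $\phi_g-i\delta=w^k$. A neighborhood of $y_0$ thus consists of $2k$ sectors lying alternately in $\mathcal N_g$ and $\mathcal S_g$. Given two negative sectors, choose two positive sectors that separate them. Since $\mathcal S_g$ is connected, these can be joined by a simple arc in $\mathcal S_g$, which we close through $y_0$. The resulting Jordan curve avoids $\mathcal N_g$ and has the two negative sectors on opposite sides. The $k$ negative sectors therefore belong to $k$ distinct components of $\mathcal N_g$.

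It follows that $k=2$ and $\mathcal M_g\neq\mathcal C_g$, so $g\leq g_*$ by Eq. (\ref{threshold}). For every $g'\in(g,g_0)$, the point $y_0$ lies in $\mathcal N_{g'}$ and joins the two components, so $g'>g_*$. Hence $g=g_*$. If $y_1$ were a second exceptional point at this coupling, we could join $y_0$ to $y_1$ by one arc in $\mathcal M_g$ and another in $\mathcal C_g$. Together they would form a Jordan curve that avoids $\mathcal S_g$ and separates the two positive sectors at $y_0$, which is impossible.

\vspace{2mm}

\noindent\textbf{Existence.} Let $g=g_*<g_0$, so that $\mathcal M_g\neq\mathcal C_g$. Every zero of $\Phi_g$ is a limit of points of $\mathcal N_g$, by the open mapping theorem in the interior and by monotonicity on the horizontal edges. Suppose that the closures of $\mathcal M_g$ and $\mathcal C_g$ were disjoint, and choose disjoint open neighborhoods of them. On the compact remainder of $Q$, the function $\Phi_g$ has a positive minimum and $\chi$ is bounded. For $g'$ slightly above $g$, the set $\mathcal N_{g'}$ would then stay inside the two neighborhoods, contradicting Eq. (\ref{threshold}).

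The closures thus share a point $y_0$. It is not $y_m$, to which only one component is attached, and so $\Phi_g(y_0)=0$. If $\phi_g'(y_0)\neq0$, then near $y_0$ the set $\mathcal N_g$ is one side of a smooth curve, which is transverse to the edge if $y_0\in\partial Q$. Only one component could then reach $y_0$. Hence $\phi_g'(y_0)=0$, and $y_0$ is an exceptional point with $\delta=\im\phi_g(y_0)$. This proves Result 1.

\section{Extension to the whole control plane}\label{appC}
We shall use the following count more than once. Let $f$ be meromorphic in $\re y\geq0$, with $f=y+\mathcal O(1)$ at infinity, and let $f$ be finite with $\re f<0$ on $\re y=0$. For $0\leq t\leq1$, the function $(1-t)f+t(y-\kappa)$ does not vanish on the boundary of a large half-disc. The argument principle then gives
\begin{equation}\label{winding}
\#\{{\rm zeros~of}~f\}-\#\{{\rm poles~of}~f\}=1 \quad {\rm in}~\re y>0.
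\end{equation}

Under the hypotheses of Result 2, this applies to $F$, which therefore has one simple zero $y_m$. By Eq. (\ref{passive}), $\re F>0$ for $\re y>\kappa/2$. Thus $y_m$, all points of finite height, and all exceptional points in the half-plane lie in the strip $0\leq\re y\leq\kappa/2$. Let $Q_Y$ be the rectangle $0\leq\re y\leq\kappa$, $|\im y|\leq Y$. It satisfies (i) and (ii) for large $Y$. Since $\sigma>\kappa/2$, Cauchy's estimate bounds $F'$ in $\re y\geq0$. Hence $\chi'=-F'/F^2=\mathcal O(Y^{-2})$ on the horizontal edges, and (iii) holds with some $g_0(Y)\to\infty$.

\vspace{2mm}

It remains to find one path of finite height. Let $V$ be the component of $\{\re y>0,\ \re F<0\}$ attached to $y_m$. It lies in the strip, where $\re F$ is bounded. If its closure missed the line $\re y=0$, then $\re F$ would vanish on $\partial V$. For $\eta>0$, the harmonic function
\begin{equation}
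\re F+\eta\cos(\re y/\kappa)\cosh(\im y/\kappa)
\end{equation}
would be positive on $\partial V$ and at large $|\im y|$, and hence throughout $V$. Letting $\eta\to0$ contradicts $\re F<0$. So $V$ reaches the line. A short initial segment, chosen as in Appendix (\ref{appB}), followed by a compact path on which $\re F<0$, now gives a path of finite height.

\vspace{2mm}

For all large $Y$, this path lies in $Q_Y$ and its height is below $g_0(Y)$, so Result 1 supplies an exceptional point. Any two exceptional points lie in a common $Q_Y$ with both couplings below $g_0(Y)$, and therefore coincide. The value of Eq. (\ref{minmax}) is consequently the same for all large $Y$. Since each path of finite height lies in some $Q_Y$, it equals the infimum over the half-plane. This proves Result 2.

\section{Calculation of the bounds}\label{appD}
Put $x=y-y_m$, and define
\begin{equation}
A(y)=\frac{F(y)}{x}=\int_0^1F'(y_m+tx)dt, \quad\quad B(y)=F'(y).
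\end{equation}
Both lie within $\epsilon$ of unity on $Q$, which gives (i). Since $|F-x|\leq\sqrt2\,\epsilon d<d$, condition (ii) holds. On the horizontal edges $|\chi'|\leq(1+\epsilon)/[(1-\epsilon)^2d^2]$, which is (iii) with $g_0=d^2(1-\epsilon)^2/(1+\epsilon)$.

\vspace{2mm}

Along the path $x=-t$, $0<t\leq d$, the inequality $\re(1/A)\geq1/(1+\epsilon)$ gives
\begin{equation}
h=\frac{t(d-t)}{\re(1/A)}\leq(1+\epsilon)\frac{d^2}{4}<g_0,
\end{equation}
where the last step is equivalent to $\epsilon<1/3$. On the other hand, every path crosses $\re y=d/2$, where $h\geq(d/2)|F|\geq(1-\epsilon)d^2/4$. Result 1 now gives existence, uniqueness, and Eq. (\ref{g_bound}).

\vspace{2mm}

At the exceptional point, $1+g\chi'=0$ gives $g=x^2A^2/B$, and Eq. (\ref{char}) gives $i\delta=y+F/F'=y_m+x(A+B)/B$. Therefore
\begin{equation}\label{exact_id}
x=-\frac{\sqrt{gB}}{A}, \quad\quad y_m-i\delta=\sqrt g\,\frac{A+B}{A\sqrt B},
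\end{equation}
with principal roots, the sign being fixed by $\re y_m>0$. Let $\vartheta_A$ and $\vartheta_B$ be the arguments of $A$ and $B$, which are at most $\theta$ in modulus. Then
\begin{equation}
\arg(A+B)=\frac{\vartheta_A+\vartheta_B}{2}+\rho, \quad\quad
\tan\rho=\frac{|A|-|B|}{|A|+|B|}\tan\frac{\vartheta_A-\vartheta_B}{2},
\end{equation}
so that $|\rho|\leq\epsilon\tan\theta$. By Eq. (\ref{exact_id}), $y_m-i\delta$ has argument $\rho-\vartheta_A/2$. Its real part is $d$, and Eq. (\ref{delta_bound}) follows.

\vspace{2mm}

Finally, Eq. (\ref{exact_id}) can be written as
\begin{equation}
y_m-i\delta=2\sqrt{\frac gA}\left[1+\frac{(\sqrt A-\sqrt B)^2}{2\sqrt{AB}}\right].
\end{equation}
We have both $|A-B|\leq2\epsilon$ and $|A-B|\leq L|x|/2$, so the bracket is $1+\mathcal O(\epsilon Ld)$. Eqs. (\ref{g_bound}) and (\ref{exact_id}) give $x=-d/2+\mathcal O(\epsilon d)$. Since $|A'|\leq L/2$, it follows that $A=A_*+\mathcal O(\epsilon Ld)$. This proves Eq. (\ref{refined}).

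\section{Derivation of the sum rule}\label{appE}
Applying Eq. (\ref{winding}) to $F$ shows that $\hat K$ has $n-1$ poles in $\re y>0$. Applying it to $\phi_g-i\delta$ shows that there are exactly $n+1$ resonances in this half-plane for every $g>0$ and real $\delta$. Hence $k_j\leq n+1$.

Let $N(g)$ be the number of zeros of $\phi_g'=1+g\chi'$ in $\re y\geq0$, counted with multiplicity, at which $\Phi_g>0$. We shall compute its total decrease in two ways. By Cauchy's estimate, $F'\to1$, and so $y^2\chi'\to-1$, at infinity. For $g$ in a compact subset of $(0,\infty)$, the zeros thus stay bounded and away from the poles of $\chi$, and they move continuously. Those that cross $\re y=0$ have $\Phi_g<0$ and are not counted. Consequently, $N$ can change only at the coupling of an exceptional point.

\vspace{2mm}

\noindent\textbf{Jumps.} Let $(y_1,\delta_1,g_1)$ be an exceptional point of order $k$. For $g$ near $g_1$, there are $k-1$ zeros of $\phi_g'$ near $y_1$. Each satisfies $\phi_{g_1}'(y)=-(g-g_1)\chi'(y)$, and hence $|y-y_1|^{k-1}=\mathcal O(|g-g_1|)$. As $\phi_{g_1}(y)-i\delta_1=\mathcal O(|y-y_1|^k)$, each has
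\begin{equation}
\Phi_g(y)=(g-g_1)\re\chi(y_1)+o(|g-g_1|), \quad\quad \re\chi(y_1)=-\frac{\re y_1}{g_1}<0.
\end{equation}
All $k-1$ zeros are counted just below $g_1$, and none just above. The exceptional couplings are therefore isolated, and each exceptional point lowers $N$ by $k-1$.

\vspace{2mm}

\noindent\textbf{Weak coupling.} Outside small discs around its poles, $\chi'$ is bounded, so $\phi_g'$ has no zero there for small $g$. Near a pole $y_p$ with residue $Z_p$, Rouch\'e's theorem gives two zeros, with $(y-y_p)^2\sim gZ_p$. At both, $\Phi_g\to\re y_p>0$. Thus $N=2n$ for small $g$.

\vspace{2mm}

\noindent\textbf{Strong coupling.} Choose $R$ such that $|y^2\chi'+1|<1/10$ for $|y|\geq R$. Any zero in this region has $|y^2/g-1|<1/10$, and so lies in the disc $|y-\sqrt g|<\sqrt g/2$. For large $g$, on the boundary of this disc,
\begin{equation}
|y^2\phi_g'-(y^2-g)|<\frac{g}{10}<\frac{3g}{4}\leq|y^2-g|.
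\end{equation}
The disc thus contains exactly one zero. It is counted, because $\chi\sim1/y$ has positive real part there.

The remaining zeros solve $\chi'=-1/g$ in $|y|<R$, and converge, with multiplicity, to the zeros $y_c$ of $\chi'$. Near such a point, $|\chi(y)-\chi(y_c)|=\mathcal O(|y-y_c||\chi'(y)|)$. Since $g|\chi'(y)|=1$, we find
\begin{equation}
\Phi_g(y)=\re y_c+g\,\re\chi(y_c)+o(1).
\end{equation}
This is eventually negative if $\re\chi(y_c)<0$. If $\re\chi(y_c)\geq0$, then $\re y_c>0$ by Eq. (\ref{dominance}), and it is eventually positive. Thus $N=1+m$ for large $g$, and the total decrease is $2n-1-m$. Appendix (\ref{appF}) shows that it is nonzero, completing the proof of Result 4.

\vspace{2mm}

\noindent\textbf{Lines of equal width.} For Eq. (\ref{comb}), put $z=\lambda+i\omega_m+\gamma/2$. Then $\re F$ has the sign of $\re z$, which gives Eq. (\ref{dominance}). The zeros of $F$ lie on the imaginary $z$ axis and interlace with its poles, so that
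\begin{equation}\label{foster}
\chi=\sum_{j=1}^n\frac{Z_j}{z+i\mu_j}, \quad\quad Z_j>0, \quad\quad \sum_jZ_j=1,
\end{equation}
with distinct real $\mu_j$. The function $\chi'$ has $2n-2$ zeros, placed symmetrically under $z\mapsto-z^*$. None lies on the imaginary axis, where $\chi'>0$. Exactly $n-1$ have $\re z>0$, and hence $m=n-1$.

Conversely, any function of the form of Eq. (\ref{foster}) has $n-1$ simple zeros on the imaginary axis, at which $1/\chi$ has the positive residues $1/\chi'$. If $\sum_jZ_j\mu_j=0$, it therefore arises from a bath of the form of Eq. (\ref{comb}). Now put $k=n+1$, $d=(\kappa-\gamma)/2$, and $\beta=d/k$. Guided by the response of a full-order exceptional point with rank-one loss \cite{Wiersig_2026}, let us choose
\begin{equation}
z+g\chi=d\,\frac{(z+\beta)^k+(z-\beta)^k}{(z+\beta)^k-(z-\beta)^k}
=z+\sum_{j=1}^{k-1}\frac{\beta^2\csc^2(\pi j/k)}{z+i\beta\cot(\pi j/k)}.
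\end{equation}
The partial fractions follow from the poles and residues of the middle expression, which equals $d\coth[k\,{\rm artanh}(\beta/z)]$. Its expansion at infinity is $z+(d^2-\beta^2)/(3z)+\ldots$. Thus $\chi$ has the form of Eq. (\ref{foster}), with $\sum_jZ_j\mu_j=0$ by symmetry, when $g=(d^2-\beta^2)/3$. At $\Delta=-\omega_m$,
\begin{equation}
\phi_g-i\delta=z+d+g\chi=\frac{2d(z+\beta)^k}{(z+\beta)^k-(z-\beta)^k},
\end{equation}
which has a zero of order $k$. This proves Eq. (\ref{maxorder}).

\section{Proof of persistence}\label{appF}
Under the hypotheses of Result 5, write $\chi=p_1/p_2$ with coprime monic polynomials. For $g>0$, the resonances are the roots of the monic polynomial $(y-i\delta)p_2+gp_1$, with the same multiplicities. Suppose that they are simple for all real $\delta$ and all $g>0$. This parameter region is simply connected, so each root is a single-valued continuous function on it. At $g=0$, the root $y=i\delta$ is simple for every $\delta$, because $p_2$ has no zero on $\re y=0$. By the implicit function theorem, it continues to a root $\mathcal Y(\delta,g)$ that is continuous on $g\geq0$ and satisfies $\mathcal Y(\delta,0)=i\delta$.

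\vspace{2mm}

Write $F=y+c(y)$, where $|c|\leq C$ for $|y|\geq R$, and fix $\ell>\max(R,C)$. A resonance on either line $\im y=\pm\ell$ must satisfy $(y-i\delta)F=-g$. For $\delta=\pm2\ell$ and $\im y=\pm\ell$, with the same sign, one has $y-i\delta=y^*$ and
\begin{equation}
\re[(y-i\delta)F]\geq|y|(|y|-C)>0.
\end{equation}
No root can cross these lines at the respective detunings, and so
\begin{equation}\label{sides}
\im\mathcal Y(2\ell,g)>\ell, \quad\quad \im\mathcal Y(-2\ell,g)<-\ell \quad\quad {\rm for~all}~g\geq0.
\end{equation}
On the other hand, for $y=t+i\ell$ with real $t$, and for $|\delta|\leq2\ell$,
\begin{equation}
\re[(y-i\delta)F]\geq t^2-3\ell^2-C(|t|+3\ell)>-7\ell^2.
\end{equation}
At $g=7\ell^2$, therefore, no root crosses $\im y=\ell$ as $\delta$ runs from $2\ell$ to $-2\ell$. This gives $\im\mathcal Y(-2\ell,7\ell^2)>\ell$, contradicting Eq. (\ref{sides}). A multiple root must exist, which proves Result 5.

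\vspace{2mm}

\noindent\textbf{Note:} The same argument applies under the hypotheses of Result 4. For $g>0$, the $n+1$ resonances in $\re y>0$ vary continuously and cannot leave that half-plane. The cavity root $\mathcal Y=i\delta-g\chi(i\delta)+\mathcal O(g^2)$ is one of them, since $\re\chi(i\delta)<0$. The two estimates above hold in the half-plane, so these resonances cannot all remain simple. The sum in Eq. (\ref{sumrule}) is therefore at least one.

\end{widetext}

\end{document}
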